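\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\h}{\lie{h}}
\newcommand{\fk}{\lie{k}}
\newcommand{\fl}{\lie{l}}
\newcommand{\fv}{\lie{v}}
\newcommand{\ft}{\lie{t}}
\newcommand{\fs}{\lie{s}}
\newcommand{\fa}{\lie{a}}
\newcommand{\fb}{\lie{b}}
\newcommand{\fc}{\lie{c}}
\newcommand{\fd}{\lie{d}}
\newcommand{\fp}{\lie{p}}
\newcommand{\so}{\lie{so}}
\newcommand{\su}{\lie{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
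\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{On compact homogeneous manifolds with a fat distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify, up to finite coverings, the compact manifolds with a fat distribution of corank at least two that is invariant under a transitive Lie group. We show that the fundamental group is finite and that, on the universal cover, the distribution is the horizontal distribution of a homogeneous bundle over a compact symmetric space. In particular, we determine the compact homogeneous quaternionic contact manifolds of every dimension.
\end{abstract}

\vskip15pt{\small\textbf{2010 MSC classification}: 53C30; 58A30; 53C26; 53C17}\vskip5pt

\section{Introduction}

Fat distributions originate in Weinstein's work on fat bundles \cite{We}. They generalize contact structures to higher corank, and in sub-Riemannian geometry they are also called strongly bracket generating \cite{Mo}. Their topology has been studied recently in \cite{FPZ}, where it is pointed out how little is understood about their geometry in most coranks.

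A distribution $H$ of positive rank on a manifold $M$ is \emph{fat} if, for every local $1$-form $\eta$ vanishing on $H$, the form $d\eta|_H$ is non-degenerate at all points where $\eta\neq0$. Complex contact structures are fat of corank two, and the quaternionic contact (qc) structures of Biquard \cite{Biq} are fat of corank three. We call $(M,H)$ \emph{homogeneous} if a connected Lie group acts transitively on $M$ preserving $H$. All manifolds are connected.

Compact manifolds with a homogeneous contact form were described by Boothby and Wang \cite{BW}. In higher corank, the known classifications assume some additional structure. Boothby \cite{Bo} and Wolf \cite{Wo} treated complex contact manifolds, and Boyer, Galicki and Mann \cite{BGM} treated $3$-Sasakian manifolds. B\'erard-Bergery \cite{BB} classified the fat homogeneous bundles $G/K\to G/L$ with $G$ compact; see also \cite{Z,BSTW,CG}. In his setting $H$ is orthogonal to the fibres of a given fibration. For a general invariant distribution the orthogonal complement need not be integrable, so there is no intermediate group $L$ to work with. To our knowledge the general problem has remained open, even for qc structures and even when the group is compact. We solve it here.

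Let $\g\neq\su(2)$ be a compact simple Lie algebra. We call a root $\alpha$ \emph{admissible} if it is long (as all roots are in the simply laced case), or if $\g=\g_2$. We write $\fa_\alpha\cong\su(2)$ for the subalgebra that it determines and $\fc_\alpha$ for the centralizer of $\fa_\alpha$. For coprime integers $p,q>0$ and $n\geq1$ we put
\[
K_{p,q}=\{\diag(z_1,z_2,A)\in\SU(n+2) : A\in\mathrm U(n),\ z_1^p=z_2^q\},\qquad
W^{4n+3}_{p,q}=\SU(n+2)/K_{p,q}.
\]

\begin{theorem}\label{main}
Let $(M,H)$ be a compact homogeneous manifold with a fat distribution of corank $r\geq2$. Then $\pi_1(M)$ is finite. The universal cover of $(M,H)$ is a space $G/K$, with $G$ compact and simply connected, endowed with the invariant distribution $\fl^\perp$, where $\fk\subset\fl\subset\g$ is one of the triples in Table~\ref{table}. Conversely, all these distributions are fat.
\end{theorem}

\begin{table}[ht]
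\[
\begin{array}{c|c|l|l|l}
&r&\g&\fl&\fk\\ \hline
1&2&\text{simple}&\fa_\alpha\oplus\fc_\alpha&\lie u(1)\oplus\fc_\alpha\\
2&3&\text{simple}&\fa_\alpha\oplus\fc_\alpha&\fc_\alpha\\
3&3&\g^1\oplus\g^2&\fa_\alpha\oplus\fc_\alpha\oplus\fa_\beta\oplus\fc_\beta&\Delta\su(2)\oplus\fc_\alpha\oplus\fc_\beta\\
4&3&\su(n+2)&\su(2)\oplus\lie u(n)&\fk_{p,q}\\
5&4&\lie{sp}(n+2)&\so(5)\oplus\lie{sp}(n)&\so(4)\oplus\lie{sp}(n)\\
6&5&\su(n+4)&\so(6)\oplus\lie u(n)&\so(5)\oplus\lie u(n)\\
7&7&\so(n+8)&\so(8)\oplus\so(n)&\lie{spin}(7)\oplus\so(n)\\
8&8&\lie f_4&\so(9)&\so(8)\\
9&9&\lie e_6&\so(10)\oplus\lie u(1)&\so(9)\oplus\lie u(1)\\
10&11&\lie e_7&\so(12)\oplus\su(2)&\so(11)\oplus\su(2)\\
11&15&\lie e_8&\so(16)&\so(15)
\end{array}
\]
\caption{Here $n\geq1$, and $\alpha,\beta$ are admissible. In row 3 they are roots of the simple algebras $\g^1,\g^2$, their centralizers are taken in $\g^1,\g^2$, and $\Delta\su(2)$ is the diagonal of $\fa_\alpha\oplus\fa_\beta$.}\label{table}
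\end{table}

In each row $(\g,\fl)$ is a symmetric pair. The spaces in the table are therefore fat homogeneous bundles, and as such they fall under \cite{BB}. What is new is that there are no others. In particular, the only coranks $r\geq2$ that occur are $2,3,4,5,7,8,9,11$ and $15$.

Row 2 with $\alpha$ long gives the simply connected homogeneous $3$-Sasakian manifolds \cite{BGM}. Further homogeneous qc structures are known on non-compact Lie groups \cite{AFISV,CFS}. In the compact case we obtain the following.

\begin{theorem}\label{mainqc}
The simply connected compact homogeneous qc manifolds are the simply connected homogeneous $3$-Sasakian manifolds and the spaces $W^{4n+3}_{p,q}$. Every compact homogeneous qc manifold is finitely covered by one of them. In dimension seven, every such qc structure is integrable in the sense of Duchemin.
\end{theorem}

One step of our approach echoes the study of qc solvable Lie groups by Conti, Fern\'andez and Santisteban \cite{CFS}. There the non-vanishing of the powers of $d\eta$ is used to locate the ideals of the Lie algebra with respect to $H$, and the equation $d^2=0$ then constrains the brackets. We use the idea of locating ideals when we treat the nilradical, though none of the results of \cite{CFS}.

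In Section 2 we first consider the top power of $d\eta$, averaged over all $\eta$. The averaging is modelled on Weinstein's characteristic numbers \cite{We,FZ}, but here no bundle is available, and the average is computed from the Jacobi identity. We then locate the nilradical, which reduces the problem to compact groups, and the weight spaces of a maximal torus of $K$, which produces the algebra $\fl$. In Section 3 we determine the triples $(\fk,\fl,\g)$. One could appeal to \cite{BB} at that point, but we include a direct argument. In Section 4 we decide which triples define qc structures.

\section{Lie algebras with an invariant fat distribution}

In this section we show that a compact homogeneous fat distribution of corank at least two comes from a fibration. We begin by expressing fatness in terms of Lie algebras.

Let $H$ be an invariant distribution on $M=G/K$, and let $\fd\supset\fk$ be the preimage in $\g$ of $H$ at the origin. If $\xi\in\g^*$ annihilates $\fd$, its pull-back by a local section of $G\to M$ is a $1$-form vanishing on $H$. Up to sign, the differential of this form restricts on $H$ at the origin to
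\[
\omega_\xi(X,Y)=\xi([X,Y]),\qquad X,Y\in\fd/\fk .
\]
Hence $H$ is fat if and only if $\omega_\xi$ is non-degenerate for all such $\xi\neq0$. When $\g$ has an $\ad$-invariant inner product, this leads to the following notion.

\begin{definition}
A \emph{fat splitting} of a Lie algebra $\g$ with an invariant inner product is an orthogonal decomposition $\g=\fk\oplus\fv\oplus\h$, where $\fk$ is a subalgebra, $[\fk,\h]\subset\h\neq0$, $\dim\fv\geq2$, and the form
\[
\omega_\xi(X,Y)=\ip{\xi}{[X,Y]},\qquad X,Y\in\h,
\]
is non-degenerate for every non-zero $\xi\in\fv$.
\end{definition}

Equivalently, the skew-symmetric operator $A_\xi=\mathrm{pr}_\h\circ\ad\xi|_\h$ is invertible for every non-zero $\xi\in\fv$. Note that $[\fk,\fv]\subset\fv$, and that $\omega_\xi\in\Lambda^2\h^*$ makes sense for every $\xi\in\g$.

\begin{lemma}\label{pfaffian}
In a fat splitting, some element of $\fk$ acts invertibly on $\h$. Moreover, $\g=\fk+[\g,\g]$.
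\end{lemma}

\begin{proof}
The Pfaffian of $\omega_\xi$ is a homogeneous polynomial of degree $\frac12\dim\h$ with no zeros on the connected set $\fv\setminus\{0\}$. So it has constant sign, and $\dim\h=4m$ for some $m$.

For a subspace $\lie w\subset\g$ with orthonormal basis $\{w_a\}$, set $\Omega_{\lie w}=\sum_a\omega_{w_a}\wedge\omega_{w_a}\in\Lambda^4\h^*$. Since $2$-forms commute, integration against the standard Gaussian measure $\gamma$ gives
\begin{equation}\label{gauss}
\int_{\lie w}\omega_\xi^{2m}\,d\gamma(\xi)=(2m-1)!!\;\Omega_{\lie w}^m .
\end{equation}
In particular $\Omega_\fv^m\neq0$. The value of $\Omega_\g$ on $X,Y,Z,W$ is twice the cyclic sum over $X,Y,Z$ of $\ip{[[X,Y],Z]}{W}$. Thus the Jacobi identity reads
\begin{equation}\label{jacobi}
\Omega_\fk+\Omega_\fv+\Omega_\h=0 .
\end{equation}

We claim that $\Omega_\h$ does not contribute in top degree. Define $\varphi\in\Lambda^3\h^*$ by $\varphi(X,Y,Z)=\ip{[X,Y]}{Z}$. Let $\iota_a$ be contraction with the $a$-th vector of an orthonormal basis of $\h$, and consider the antiderivation
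\[
\delta=\sum_a(\iota_a\varphi)\wedge\iota_a
\]
of $\Lambda\h^*$. Then $\delta\varphi=\Omega_\h$, and $\delta$ has three further properties.
\begin{itemize}
\item $\delta\Omega_\h=2\sum_{a,b}\iota_a\varphi\wedge\iota_a\iota_b\varphi\wedge\iota_b\varphi=0$, because the summand is skew in $a,b$.
\item $\delta\omega_Y=0$ for $Y\in\fk$, because up to sign $\delta\omega_Y$ is the result of letting $\ad Y$ act on the invariant form $\varphi$. Hence $\delta\Omega_\fk=0$.
\item $\delta\chi=0$ if $\chi$ has degree $4m-1$, because $\iota_a\varphi\wedge\iota_a\chi=\iota_a(\iota_a\varphi\wedge\chi)$ and $\iota_a\varphi\wedge\chi$ has degree $4m+1$.
\end{itemize}
Taking $\chi=\varphi\wedge\Omega_\fk^{j}\wedge\Omega_\h^{m-1-j}$, we find $\Omega_\fk^j\wedge\Omega_\h^{m-j}=0$ for $0\leq j<m$. By \eqref{jacobi},
\[
\Omega_\fk^m=(-1)^m\,\Omega_\fv^m\neq0 .
\]
Now \eqref{gauss} shows that $\omega_Y^{2m}\neq0$ for some $Y\in\fk$. This means that $\ad Y$ is invertible on $\h$.

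Finally, let $\xi$ be orthogonal to $\fk+[\g,\g]$. Then $\xi$ is central and lies in $\fv\oplus\h$. Since $[Y,\xi]=0$, its component in $\h$ vanishes. Thus $\xi\in\fv$ and $\omega_\xi=0$, so $\xi=0$.
\end{proof}

The case $\fk=0$ already shows that a compact Lie group has no left invariant fat distribution of corank at least two.

\begin{proposition}\label{reduction}
Let $(M,H)$ be a compact homogeneous manifold with a fat distribution of corank at least two. Then a compact connected semisimple Lie group acts transitively on the universal cover of $M$, preserving the lift of $H$. In particular, $\pi_1(M)$ is finite.
\end{proposition}

\begin{proof}
Write $M=G/K$, where $G$ is simply connected and $\fk$ contains no non-zero ideal of $\g$. The universal cover is $G/K^0$. Let $N\supset K$ be the stabilizer of $\fd$ under $\Ad$, with Lie algebra $\lie n$. Fatness implies
\begin{equation}\label{transversal}
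\lie n\cap\fd=\fk,\qquad \fd+[\fd,\fd]=\g .
\end{equation}
In particular, $N$ normalizes $\fk$.

The orbit $\mathcal O=\Ad(G)\fd$ in the Grassmannian of $\g$ is compact, being a continuous image of $M$. We use the following fact \cite{Vi}: a connected group of real triangular matrices has a fixed point in every non-empty compact invariant subset of a Grassmannian. (An orbit of a one-parameter group with real eigenvalues converges to a fixed point, and one argues by induction along a chain of normal subgroups.)

Let $\lie m$ be the nilradical of $\g$. The corresponding group acts unipotently, so it fixes a point of $\mathcal O$. As it is normal, it fixes all points, and $\lie m\subset\lie n$. By \eqref{transversal},
\[
[\fd,\lie m]\subset\fd\cap\lie m=\fk\cap\lie m .
\]
Since $\fd$ generates $\g$, the space $\fk\cap\lie m$ is an ideal, so it is zero. Then $[\fd,\lie m]=0$, and $\lie m$ is central. The bracket of $\g$ with its radical lies in $\lie m$, so the radical is nilpotent and equals $\lie m$. Thus $\g$ is reductive.

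Take an Iwasawa decomposition $G=UB$, with the centre of $\g$ included in $\lie u$. Then $\lie u$ has an invariant inner product and $\Ad(B)$ is triangular. So $B$ fixes a point of $\mathcal O$, and after conjugating we may assume $B\subset N^0$. Hence $G=UN^0$.

Next we show that $\lie q=\lie n/\fk$ has an invariant inner product. The group $N$ acts on $(\g/\fd)^*$ and preserves the Pfaffian of $\omega_\xi$ up to a factor. This polynomial has no non-trivial zeros, so the image of $N$ is bounded modulo scalars. Hence $N$ acts on $\g/\fd$ by similarities of some inner product. By \eqref{transversal}, $\lie q$ is a submodule of $\g/\fd$. So for $X\in\lie q$ the map $\ad X$ on $\lie q$ is the sum of a scalar and a skew-symmetric map, and the scalar vanishes because $[X,X]=0$.

The group $U\times N^0/K^0$ acts transitively on $G/K^0$ by $(u,n)\cdot gK^0=ugn^{-1}K^0$, and it preserves the distribution. Its Lie algebra $\lie u\oplus\lie q$ has an invariant inner product, and therefore a fat splitting. Its commutator subgroup is compact and semisimple, and has an open orbit by Lemma~\ref{pfaffian}. This orbit is also closed, so it is all of $G/K^0$.
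\end{proof}

From now on $G$ is compact and semisimple, $K$ is closed and connected, and $\g=\fk\oplus\fv\oplus\h$ is a fat splitting. Choose Cartan subalgebras $\fs\subset\fk$ and $\ft\subset\g$ with $\fs\subset\ft$.

We regard roots as elements of $\ft$, so that $\xi\in\ft$ acts on the root space $\g_\alpha\subset\g^\C$ as $i\ip{\alpha}{\xi}$. We call $\fp_\alpha=\g\cap(\g_\alpha+\g_{-\alpha})$ a \emph{root plane}, and we put $\fa_\alpha=\R\alpha\oplus\fp_\alpha$. For $\lambda\in\fs$, the complex weight spaces of $\fs$ are denoted by
\[
\g[\lambda]=\fk[\lambda]\oplus\fv[\lambda]\oplus\h[\lambda].
\]
The weight of $\g_\alpha$ is the orthogonal projection of $\alpha$ to $\fs$.

The element given by Lemma~\ref{pfaffian} is conjugate under $K$ to an element of $\fs$. Therefore
\begin{equation}\label{nozero}
\h[0]=0,\qquad \g[0]=\fs^\C\oplus\fv[0].
\end{equation}
It follows that no root $\lambda$ of $\fk$ is a weight of $\h$. Indeed, the corresponding $\su(2)\subset\fk$ would otherwise produce the weight zero in $\h$.

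\begin{lemma}\label{weights}
The orthogonal complement $\ft'$ of $\fs$ in $\ft$ lies in $\fv$ and has dimension at most one. The modules $\fv$ and $\h$ have no weight in common. Consequently, $\h$ is a sum of root planes.
\end{lemma}

\begin{proof}
The inclusion $\ft'\subset\fv$ follows from \eqref{nozero}.

Suppose that $\lambda$ is a weight of both $\fv$ and $\h$. Take a real non-zero $\xi\in\fv[\lambda]+\fv[-\lambda]$. Then $A_\xi$ maps $\h[j\lambda]$ into $\h[(j-1)\lambda]+\h[(j+1)\lambda]$. Since $\h[0]=0$, it preserves $\bigoplus_{j>0}\h[j\lambda]$, and it interchanges even and odd $j$. As $A_\xi$ is invertible,
\begin{equation}\label{alternating}
\h[2\lambda]\neq0,\qquad \sum_{j>0}(-1)^j\dim\h[j\lambda]=0 .
\end{equation}

In particular, a weight $\mu$ of $\h$ of maximal length is not a weight of $\fv$. Then $\h[\mu]=\g[\mu]$ contains a root space $\g_\gamma$, on which $A_\xi=i\ip{\gamma}{\xi}$ for $\xi\in\ft'$. So $\ip{\gamma}{\cdot}$ is injective on $\ft'$, and $\dim\ft'\leq1$.

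Assume now that a common weight $\lambda$ exists. Then $\dim\g[\lambda]\geq2$, so $\ft'=\R\xi_0$ with $\xi_0\neq0$. Let $\Psi$ be the set of roots whose weight is $j\lambda$ for some $j\in\Z$, and call $j$ the degree. This is a root system of rank two in the plane spanned by $\lambda$ and $\xi_0$. It has at least two roots of degree $1$ and, by \eqref{alternating}, a root of degree $2$. Choose simple roots $a,b$ of $\Psi$ of non-negative degree. Either both have degree $1$, or one has degree $0$ and the other has degree $1$.

Suppose that one of them, say $b$, has degree $0$. Then $\Psi$ has type $B_2$ or $G_2$, and in each case there is exactly one root of degree $2$. So $\h[2\lambda]=\g[2\lambda]$ is a one-dimensional $\fa_b$-module, hence a trivial one. But $\fp_b\subset\fv$ by \eqref{nozero}, which contradicts fatness.

Thus $a$ and $b$ have degree $1$, and we may take $\xi_0=a-b$. The spaces $\fv[\lambda]$ and $\h[\lambda]$ are lines, and $\dim\g[j\lambda]\leq1$ for $j\geq2$. If $j\lambda$ were a root of $\fk$, then $2/j$ would be an integer. This is impossible, because $\pm\lambda$ and $\pm2\lambda$ are weights of $\h$. So each $\g[j\lambda]$ with $j\geq2$ lies in $\fv^\C$ or in $\h^\C$.

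If $\Psi=A_2$, then $\h[2\lambda]=\g_{a+b}$ and $\ip{a+b}{\xi_0}=0$, contradicting fatness. Hence $\Psi$ is $B_2$ or $G_2$. Let $\fv'$ and $\h'$ be the real forms of $\bigoplus_{j\in\Z}\fv[j\lambda]$ and $\bigoplus_{j\in\Z}\h[j\lambda]$. For a fixed non-zero $X\in\h'$, the map $\xi\mapsto A_\xi X$ embeds $\fv'$ in $\h'\cap X^\perp$. So $\dim\fv'<\dim\h'$. Moreover, $\dim\fv'\geq3$, and $\dim\h'$ is divisible by $4$ because of \eqref{alternating}. The sum of the two dimensions is $9$ for $B_2$ and $13$ for $G_2$. This excludes $B_2$, and for $G_2$ it gives $\dim\h'=8$.

By \eqref{alternating}, the positive degrees in $\h'$ are then $\{1,2,3,4\}$ or $\{1,2,4,5\}$. Accordingly, $\fv$ contains the root plane $\fp$ of degree $j=5$ or $j=3$. For $\xi\in\R\xi_0\oplus\fp$ and $c\in\Z$, the Hermitian operator $-iA_\xi$ preserves
\[
E_c=\bigoplus_{k\equiv c\ (\mathrm{mod}\ j)}\h[k\lambda].
\]
It is invertible for $\xi\neq0$, and $\xi_0$ can be joined to $-\xi_0$ avoiding zero. Hence $-iA_{\xi_0}$ has signature zero on $E_c$.

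Normalize so that $|a|^2=2$, $|b|^2=6$ and $\ip ab=-3$. The roots $a+b$, $2a+b$, $3a+b$, $3a+2b$ have degrees $2,3,4,5$, and their products with $\xi_0$ are $-4,\,1,\,6,\,-3$. For $j=5$, the space $E_2$ has degrees $2,-3$, with eigenvalues $-4,-1$. For $j=3$, the space $E_1$ has dimension four and contains the degrees $4,-2,-5$, with eigenvalues $6,4,3$. In neither case is the signature zero. Therefore no common weight exists.

We conclude that $\h[\lambda]=\g[\lambda]$ for every weight $\lambda$ of $\h$, which proves the last assertion.
\end{proof}

Let $\Phi_\h$ be the set of roots $\gamma$ with $\fp_\gamma\subset\h$, and let $\Phi_\fl$ be the set of the remaining roots. Then $\fl=\fk\oplus\fv$ is the sum of $\ft$ and the root planes of $\Phi_\fl$.

\begin{proposition}\label{subalgebra}
The space $\fl$ is a subalgebra of maximal rank. In particular, $[\fl,\h]\subset\h$, and every non-zero element of $\fv$ acts invertibly on $\h$.
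\end{proposition}

\begin{proof}
Suppose that $\alpha,\beta\in\Phi_\fl$ and $\alpha+\beta\in\Phi_\h$. The normalizer of $\h$ in $\g$ contains $\fk$ and $\ft$, so it is the sum of $\ft$ and some root planes. It does not contain $\fp_\alpha$, because $[\g_{-\alpha},\g_{\alpha+\beta}]=\g_\beta$. Hence $\fp_\alpha$ is orthogonal to $\fk$, that is, $\fp_\alpha\subset\fv$. In the same way, $\fp_\beta\subset\fv$.

As $A_\xi$ is invertible for non-zero $\xi\in\fp_\beta$, for every $\gamma\in\Phi_\h$ one of $\gamma\pm\beta$ belongs to $\Phi_\h$. Taking $\gamma=\alpha+\beta$, we get $\alpha+2\beta\in\Phi_\h$. Now apply the same argument to $\fp_\alpha$ and $\gamma=\alpha+2\beta$. It shows that $2\beta$ or $2(\alpha+\beta)$ is a root, which is impossible.
\end{proof}

\section{Classification of compact Lie algebras with a fat splitting}

We now determine the triples $\fk\subset\fl\subset\g$. Replacing $G$ by a smaller transitive normal subgroup if necessary, we assume that
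\begin{equation}\label{minimal}
\text{no proper ideal $\g'$ of $\g$ satisfies $\g'+\fk=\g$.}
\end{equation}
In particular, $\g$ has no non-zero ideal orthogonal to $\fv\oplus\h$. Proposition~\ref{subalgebra} has two consequences that will be used repeatedly.
\begin{enumerate}[(F1)]
\item If $\xi\in\ft$ is conjugate under the inner automorphisms of $\fl$ to a non-zero element of $\fv$, then $\ip\gamma\xi\neq0$ for all $\gamma\in\Phi_\h$.
\item Two commuting elements of $\fv$ are linearly dependent. Indeed, they have a common eigenvector in $\h^\C$, and a non-trivial real combination of them annihilates it.
\end{enumerate}

\begin{lemma}\label{root}
Let $\alpha\in\Phi_\fl$. Let $\g^1$ and $\fb$ be the simple ideals of $\g$ and of $\fl$ containing $\alpha$. Suppose that $\h^1=\h\cap\g^1$ is non-zero and that none of its roots is orthogonal to $\alpha$. Then one of the following holds:
\begin{enumerate}[i)]
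\item $\alpha$ is admissible, $\fb=\fa_\alpha$ and $\fl\cap\g^1=\fa_\alpha\oplus\fc_\alpha$;
\item $(\g^1,\fl\cap\g^1)$ is $(\lie{sp}(n+2),\so(5)\oplus\lie{sp}(n))$ or $(\lie f_4,\so(9))$, the ideal $\fb$ is $\so(5)$ or $\so(9)$, the root $\alpha$ is short in $\fb$, and $\h^1$ is a sum of spin modules of $\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\fa_\alpha$-module $\h^1$ has no zero weight, so the involution $\sigma=\Ad\exp(2\pi\alpha/|\alpha|^2)$ acts on it as $-1$. Hence $[\h^1,\h^1]$ is fixed by $\sigma$ and lies in $\fl$. Then $\h^1+[\h^1,\h^1]$ is an ideal, so it equals $\g^1$, and $\fl\cap\g^1$ is the fixed algebra of $\sigma$ in $\g^1$.

The roots $\gamma$ of this fixed algebra are those for which $2\ip\gamma\alpha/|\alpha|^2$ is even. If $\alpha$ is long, or $\g^1=\g_2$, we obtain i). If $\alpha$ is short in type $C_{n+2}$ with $n\geq1$, or in type $F_4$, we obtain ii). If $\alpha$ is short in type $B$, then $\sigma=1$, which is excluded.
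\end{proof}

\begin{proposition}\label{classification}
Under the assumption \eqref{minimal}, the triples arising from fat splittings are exactly those in Table~\ref{table}.
\end{proposition}

\begin{proof}
We distinguish whether or not $\fv$ contains a root plane.

\smallskip
\emph{a) Suppose that $\fp_\alpha\subset\fv$.} Non-zero elements of $\fp_\alpha$ are conjugate to multiples of $\alpha$. By (F1), $\h\subset\g^1$ and Lemma~\ref{root} applies.

\smallskip
\emph{a1) Let $\fb=\fa_\alpha$.} Write $\fl=\fa_\alpha\oplus\fc$ and $\fv=\fp_\alpha\oplus\lie w$, so that $\fk\oplus\lie w=\R\alpha\oplus\fc$. By (F2), $\lie w\cap\fc=0$.

If $\lie w=0$, then $\g$ is simple by \eqref{minimal} and we get row 1. Otherwise $\lie w$ is spanned by $\xi_0=\alpha+z$ with $z\in\fc$. The algebra $\fk$ preserves the line $\lie w$, so it commutes with $\xi_0$. Hence $z$ is central in $\fl$. Thus $\fv\subset\g^1$, and again $\g$ is simple. If $z=0$ we get row 2.

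If $z\neq0$, then $\fc_\alpha$ has a non-trivial centre, which happens only for $\g=\su(n+2)$. Write $\xi_0=i\diag(x_1,x_2,y,\dots,y)$ and identify $\h$ with the complex $2\times n$ matrices. The elements of $\fv$ act by left multiplication by $iB$, where
\begin{equation}\label{B}
B=\begin{pmatrix}s(x_1-y)&w\\ \bar w&s(x_2-y)\end{pmatrix},\qquad s\in\R,\ w\in\C .
\end{equation}
These matrices are invertible for all $(s,w)\neq0$ if and only if $(x_1-y)(x_2-y)<0$. Since $K$ is closed, $(x_1-y,x_2-y)$ is proportional to $(p,-q)$ for coprime integers $p,q>0$. This is row 4.

\smallskip
\emph{a2) Let $\fb=\so(2m+1)$, with $m=2$ or $4$.} Write the roots of $\fb$ as $\pm\ep_i$ and $\pm\ep_i\pm\ep_j$, with $\alpha=\ep_1$. By Lemma~\ref{root}, no long root plane of $\fb$ lies in $\fv$. We claim that $\ft'=0$.

Otherwise, let $\xi_0$ span $\ft'$ and let $\sum x_i\ep_i$ be its component in $\fb$, with $x_1\geq0$. For each $\rho\geq0$, the vector $\xi_0+\rho\alpha$ is conjugate under $\exp\fa_\alpha$ to an element of $\xi_0+\fp_\alpha\subset\fv$. By (F1), $\ip{\gamma}{\xi_0}>0$ whenever $\gamma\in\Phi_\h$ and $\ip\gamma\alpha>0$. For some $\mu$ orthogonal to $\fb$, the set $\Phi_\h$ contains $\frac12(\ep_1\pm\ep_2\pm\dots\pm\ep_m)\pm\mu$ with all choices of signs. Therefore
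\begin{equation}\label{dominant}
x_1>|x_2|+\dots+|x_m| .
\end{equation}

The root $\beta=\ep_1+\ep_2$ is not orthogonal to $\xi_0$, so $\fp_\beta\not\subset\fk$. Also $\fp_\beta\not\subset\fv$. Hence another root $\beta'\in\Phi_\fl$ has the same weight, that is, $\beta-\beta'$ is parallel to $\xi_0$. By \eqref{dominant}, $\beta'$ is one of $\ep_2$, $\ep_2-\ep_1$, $-\ep_1$. So $\xi_0$ is parallel to $\ep_1$ or to $2\ep_1+\ep_2$. Using $\ep_1-\ep_2$ instead, we see that it is parallel to $\ep_1$ or to $2\ep_1-\ep_2$. Thus $\xi_0\in\R\alpha$ and $\fa_\alpha\subset\fv$.

The weight space $\g[\ep_2]=\g_{\ep_2-\ep_1}+\g_{\ep_2}+\g_{\ep_2+\ep_1}$ is isomorphic to $\fa_\alpha^\C$ as an $\fa_\alpha$-module, and $\fv[\ep_2]$ has codimension at most one in it. A complex hyperplane of $\fa_\alpha^\C$ contains a non-zero real vector $\xi$. So $\xi\in\fa_\alpha$ commutes with a non-zero element of $\fv[\ep_2]$, and with its real part. This contradicts (F2) and proves the claim.

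Now $\fv$ is a sum of root planes. They lie in $\fb$ by (F2), and they are short. So $\fk\supset\so(2m)$. The short root planes form an irreducible $\so(2m)$-module, which must be $\fv$. By \eqref{minimal} we obtain rows 5 and 8.

\smallskip
\emph{b) Suppose that $\fv$ contains no root plane.} Then $\ft'=\R\xi_0\neq0$ and $\fv[0]=\C\xi_0$, and every non-zero weight $\lambda$ of $\fv$ is a root of $\fk$. Consider $\bigoplus_{c\in\R}\fv[c\lambda]$ as a module over the corresponding $\su(2)\subset\fk$. Its only weights are $0$ and $\pm\lambda$, and its zero weight space is a line. So it is the adjoint module, and $\fv[\lambda]=[\fk[\lambda],\xi_0]$. Hence $[\fk,\xi_0]$ is the orthogonal complement of $\xi_0$ in $\fv$. It follows that $r=\dim\fv$ is odd and that $K$ is transitive on the unit sphere of $\fv$.

Let $L$ be the connected subgroup with Lie algebra $\fl$. The normal homogeneous space $L/K$ is two-point homogeneous and of odd dimension, and it has positive curvature by (F2). By \cite{Wa} it is covered by a round sphere. By \cite{MS,Bor}, the only connected effective groups of isometries of an odd-dimensional sphere $S^r$ that are transitive on its unit tangent vectors are $\mathrm{SO}(r+1)$ and, for $r=7$, $\mathrm{Spin}(7)$. Thus $\fl=\fl'\oplus\fl''$ and $\fk=\fk'\oplus\fl''$, where $\fv\subset\fl'$ and $(\fl',\fk')$ is $(\so(7),\g_2)$ or $(\so(2m),\so(2m-1))$ with $m\geq2$.

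\smallskip
\emph{b1) Let $\fl'=\so(7)$.} An irreducible $\so(7)$-module whose weights have integer coordinates has a zero weight. By (F1), all weights of $\fl'$ on $\h$ therefore have coordinates in $\Z+\frac12$. Then a short root of $\fl'$ satisfies the hypothesis of Lemma~\ref{root} with $\fb=\so(7)$, a contradiction.

\smallskip
\emph{b2) Let $\fl'=\so(2m)$, with $m\geq3$.} In suitable coordinates $\xi_0$ is parallel to $\ep_1$. An irreducible module whose weights have integer coordinates has $0$ or $\ep_2$ as a weight. So by (F1) the element $-1\in\mathrm{Spin}(2m)$ acts on $\h$ as $-1$. As in Lemma~\ref{root}, $\g$ is simple and $(\g,\fl)$ is a symmetric pair of inner type. In Cartan's list \cite[Ch.~X]{He}, the pairs in which an ideal $\so(2m)$, $m\geq3$, acts in this way are those of rows 6, 7, 9, 10 and 11. In row 7, $\R^8$ is a half-spin module with respect to the chosen coordinates, so $\fk'=\lie{spin}(7)$.

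\smallskip
\emph{b3) Let $\fl'=\so(4)=\fa_\alpha\oplus\fa_\beta$, with $\fk'$ diagonal.} We may take $\xi_0=\alpha-\beta$. By (F1) and reflection in $\beta$,
\begin{equation}\label{unequal}
|\ip\gamma\alpha|\neq|\ip\gamma\beta|\qquad\text{for all }\gamma\in\Phi_\h .
\end{equation}
Since $\fa_\alpha$ and $\fa_\beta$ are ideals of $\fl$, every root other than $\pm\alpha,\pm\beta$ that is not orthogonal to both belongs to $\Phi_\h$.

Suppose that $\alpha$ and $\beta$ lie in the same simple ideal of $\g$. The roots not orthogonal to $\alpha$ span a subspace invariant under the Weyl group, so one of them, $\gamma$, is not orthogonal to $\beta$. If $\alpha$ and $\beta$ are both long, then $\gamma$ violates \eqref{unequal}. If one of them, say $\beta$, is short, choose instead a long root $\gamma$ with $\ip\gamma\beta=|\gamma|^2/2$. Then $\gamma\in\Phi_\h$, and $\ip\gamma\alpha$ is $0$ or $\pm|\gamma|^2/2$, so it is $0$ by \eqref{unequal}. The ideal thus has rank at least three, and $|\gamma|^2=2|\beta|^2$. But then $\gamma-\beta\in\Phi_\h$ is orthogonal to both $\alpha$ and $\beta$, which contradicts \eqref{unequal}.

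So $\alpha$ and $\beta$ lie in different simple ideals $\g^1$ and $\g^2$. By \eqref{unequal} and \eqref{minimal}, $\g=\g^1\oplus\g^2$. If $\h\cap\g^2=0$, then $\g^2=\fa_\beta$ and $\g^1+\fk=\g$, contrary to \eqref{minimal}. The same argument applies to $\g^1$. By \eqref{unequal}, Lemma~\ref{root} applies to both $\alpha$ and $\beta$, and we get row 3.

\smallskip
Conversely, every triple in the table gives a fat splitting. In rows 1 and 2, a non-zero element of $\fv$ is conjugate to a multiple of $\alpha$, and no root of $\h$ is orthogonal to $\alpha$. The same reasoning applies to each summand in row 3. Row 4 was checked in \eqref{B}. In rows 5--11, a non-zero element of $\fv$ is conjugate to a multiple of $\ep_1\in\so(r+1)$, which is invertible on spinors.
\end{proof}

Theorem~\ref{main} follows from Propositions~\ref{reduction}, \ref{subalgebra} and~\ref{classification}.

\section{Compact homogeneous quaternionic contact manifolds}

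In this section we prove Theorem~\ref{mainqc}. A qc structure is a distribution $H$ of corank three that is locally the kernel of $1$-forms $\eta_1,\eta_2,\eta_3$ with
\[
d\eta_s|_H=2g(I_s\cdot,\cdot).
\]
Here $g$ is a positive definite metric on $H$, and $I_1,I_2,I_3$ are orthogonal complex structures satisfying the quaternion relations. In dimension seven the structure is \emph{integrable} \cite{D} if there are vectors $R_s$ with $\eta_s(R_t)=\delta_{st}$ and
\begin{equation}\label{reeb}
(R_s\lrcorner\, d\eta_t+R_t\lrcorner\, d\eta_s)|_H=0 .
\end{equation}
This condition does not depend on the choice of the forms $\eta_s$, and we do not assume it.

The invariant distribution defined by a fat splitting is qc if and only if $\fv$ has a basis $\xi_1,\xi_2,\xi_3$ with $\omega_{\xi_s}=g(I_s\cdot,\cdot)$, for some such $g$ and $I_s$ on $\h$. By Theorem~\ref{main}, only rows 2, 3 and 4 have to be examined.

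\subsection{The examples of rows 2 and 4}

\begin{proposition}\label{yes}
Row 2 with $\alpha$ long, and row 4, define qc structures. Those of dimension seven are integrable.
\end{proposition}

\begin{proof}
If $\alpha$ is long, then $\h^\C$ is a sum of copies of the standard representation of $\fv=\fa_\alpha$. So $\fv$ acts on $\h$ as the imaginary quaternions. This gives the $3$-Sasakian structures of \cite{BGM}.

In row 4, normalize $(x_1-y,x_2-y)=(p,-q)$ and put $Q=\diag(\sqrt p,\sqrt q)$. The matrices \eqref{B} are exactly those of the form $QB_0Q$, with $B_0$ Hermitian and traceless. Hence
\[
\omega_\xi(X,Y)=\ip{iB_0QX}{QY}.
\]
The matrices $iB_0$ form the imaginary quaternions. So the structure is qc, with metric $g(X,Y)=\ip{QX}{QY}$.

For integrability, define $\eta_s$ by means of a local section of $G\to G/K$ whose differential at the origin has image $\fv\oplus\h$. Since $[\fv,\h]\subset\h$, at the origin we have $d\eta_s(R,X)=0$ for $R\in\fv$ and $X\in\h$. Thus \eqref{reeb} holds at the origin, and by homogeneity it holds everywhere.
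\end{proof}

\subsection{The remaining examples of corank three}

\begin{proposition}\label{no}
Row 2 with $\alpha$ short, and row 3, do not define qc structures.
\end{proposition}

\begin{proof}
For a qc structure, a non-zero degenerate form $\omega_\xi$ with $\xi\in\fv^\C$ corresponds to a nilpotent complex quaternion. Its kernel therefore has half the dimension of $\h^\C$. If $\alpha$ is a short root of $\g_2$, the corresponding part of $\h^\C$ consists of two copies of $S^3\C^2$. On it, a root vector of $\fa_\alpha$ has a kernel of dimension $2$ out of $8$. For a long root the proportion is one half. This excludes row 2 with $\alpha$ short, and row 3 with $\alpha$ or $\beta$ short.

In row 3 with both roots long, $\Delta\su(2)$ acts on $\h=\h^1\oplus\h^2$ as the imaginary quaternions $I_s$. Identifying $\fa_\alpha$ with $\fa_\beta$ by means of the diagonal, we have $\fv=\{(X,-cX)\}$ for some $c>0$. So in a suitable basis of $\fv$ the three forms are $\omega_s=g'(I_s\cdot,\cdot)$, where $g'$ is positive on $\h^1$ and negative on $\h^2$. Viewing the forms as maps $\h\to\h^*$, we get $\omega_1\omega_2^{-1}\omega_3=g'$.

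Suppose that another basis of $\fv$ satisfies the qc condition with a definite metric $g$. In both bases the Pfaffian of $\sum c_s\omega_s$ is a constant multiple of a power of $\sum c_s^2$. So the bases differ by a conformal transformation. Such a transformation multiplies $\omega_1\omega_2^{-1}\omega_3$ by a non-zero constant. Then $g$ is a multiple of $g'$, a contradiction.
\end{proof}

Theorem~\ref{mainqc} follows from Theorem~\ref{main} and Propositions~\ref{yes} and~\ref{no}. In dimension seven, the simply connected examples are the sphere $S^7$ and the Aloff--Wallach spaces $W^7_{p,q}$.

\end{document}
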